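\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rem}{Remark}

\newcommand{\p}{\partial}
\newcommand{\pin}{\partial^{-1}}
\newcommand{\Om}{\Omega}
\newcommand{\ld}{\lambda}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf A multi-phase KP hierarchy with sources\\ and its general solution by dressing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 12pt
{\small\noindent{\bf Abstract.}
The $(\gamma_n,\sigma_k)$-KP hierarchy of Yao, Huang and Zeng is extended to arbitrarily many times and to sources with independent couplings. The coupling equations are sufficient for zero curvature and, for linearly independent sources, necessary up to gauge. A dressing method based on a linear integral equation is proved to be complete: every formal power series solution comes from exactly one set of normalized source-free data, through a Fredholm determinant. In particular this gives the general formal solution of the $(\gamma_n,\sigma_k)$-KP hierarchy. Everywhere regular real solutions outside the known Wronskian and binary Darboux families are constructed.}

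\section{Introduction}

Among the generalizations of the KP hierarchy (KPH) \cite{sato,dickey}, the KP equation with self-consistent sources (KPESCS) couples the KP field to its own eigenfunctions \cite{mel,hu}. Liu, Zeng and Lin \cite{lzl} placed its first and second types in an extended KPH by adding a squared eigenfunction symmetry to one flow, and Wronskian solutions were found in \cite{lljz}. Ma \cite{ma} added the same term to two flows. Yao, Huang and Zeng \cite{yhz} then introduced the $(\gamma_n,\sigma_k)$-KPH, in which two flows carry constant multiples of one source term. They proved that one mixed evolution equation for the eigenfunctions makes the two flows compatible, and they obtained Wronskian solutions by dressing.

Several developments followed. Lin, Liu and Zeng \cite{llz} derived bilinear identities for the extended KPH, assuming dependence on an auxiliary time. Chvartatskyi and Sydorenko \cite{cs} gave further extensions together with their Darboux transformations. The closest work to ours is that of Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{cdm}. They start from an arbitrary KP solution and create sources by letting the integration constant of a binary Darboux transformation, a finite matrix, depend on the times. Related constructions are in \cite{xz,gt,dl}. These methods produce families of solutions. We know of no earlier result that describes all solutions, even for the first type of KPESCS.

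In this paper we obtain such a description, for a larger hierarchy.
\begin{itemize}
\item All flows may carry sources at once, and each group of sources has its own phase function of the times. The coupling equations are sufficient for zero curvature, and for independent sources they are necessary up to gauge (Theorem \ref{t1}).
\item A linear integral equation, with the phases as limits of integration, turns source-free data into solutions. The data may be smooth or formal (Theorem \ref{t2}).
\item The main result is that this dressing is a \emph{bijection} from normalized formal data onto all formal solutions (Theorem \ref{t3}). No genericity is assumed.
\end{itemize}
Formal power series are also the setting of Sato's general solution of the KPH. Remark \ref{div} shows that Theorem \ref{t3} fails for convergent series. The solutions of the $(\gamma_n,\sigma_k)$-KPH given by \cite{yhz,cdm} have finite rank in a sense defined in Section 5, and we exhibit regular solutions of infinite rank.

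Several of our tools are known. Squared eigenfunction potentials and their flows are from \cite{oevel,os,anp}. Treating the phases first as independent variables follows \cite{gt,llz}. Our dressing is a version of \cite{cdm} with a continuous index, and a continuous binary Darboux transformation for KdV appears in \cite{rybkin}. Integral equations with variable limits and their Fredholm determinants belong to the classical dressing method \cite{zm,ps}.

Section 2 introduces the hierarchy and Section 3 lists its reductions. Section 4 develops the dressing method and proves its completeness. Section 5 treats explicit solutions, and Section 6 concludes.

\section{A multi-phase KP hierarchy}

\subsection{The KP hierarchy and the $(\gamma_n,\sigma_k)$-KP hierarchy}

Let $\p=\p_x$ and
\begin{equation}\label{L}
L=\p+u_1\pin+u_2\p^{-2}+\cdots,\qquad B_n=L^n_+ .
\end{equation}
The KPH is $L_{t_n}=[B_n,L]$. Throughout, $q$ is a row and $r$ a column of functions, and scalar operators act on them entrywise. Thus $q\pin r$ is a scalar operator and $rq$ is a matrix. The $(\gamma_n,\sigma_k)$-KPH of \cite{yhz} is
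\begin{equation}\label{yhz}
\begin{gathered}
L_{\gamma_n}=[B_n+\alpha_nq\pin r,L],\qquad L_{\sigma_k}=[B_k+\beta_kq\pin r,L],\\
\alpha_n(q_{\sigma_k}-B_k(q))=\beta_k(q_{\gamma_n}-B_n(q)),\\
\alpha_n(r_{\sigma_k}+B_k^*(r))=\beta_k(r_{\gamma_n}+B_n^*(r)).
\end{gathered}
\end{equation}

For a differential operator $P$ put $\langle r,P,f\rangle=(\pin rP)_+(f)$. We use four identities:
\begin{subequations}
\begin{align}
&(Pq\pin r)_-=P(q)\pin r,\qquad (q\pin rP)_-=q\pin P^*(r),\label{i1}\\
&\pin\Om_x\pin=\Om\pin-\pin\Om,\label{i2}\\
&(Pq\pin r)_+(f)=P(q\Om)-P(q)\Om\qquad\text{if }\Om_x=rf,\label{i3}\\
&\langle r,P,f\rangle_x=rP(f)-P^*(r)f.\label{i4}
\end{align}
\end{subequations}
Identity \eqref{i2} follows from $\Om_x=[\p,\Om]$. The others follow by writing $Pq=A\p+P(q)$ and $rP=\p A'+P^*(r)$ with differential operators $A,A'$.

\subsection{The $X$-KP hierarchy}

Fix a finite or infinite set $I$ of integers $\ge2$ and let $\bt=(t_n)_{n\in I}$. Unless stated otherwise, functions are formal power series in $\C[[x,\bt]]$. The differential $d=\sum_n dt_n\,\p_{t_n}$ does not involve $x$.

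Fix \emph{phases} $X_1,\dots,X_m\in\C[[\bt]]$ with $X_a(0)=0$. We assume that their linear parts $\ell_a$ are nonzero and pairwise non-proportional. Any one or two phases can then be used as coordinates in place of one or two times. We do not assume that all the $\ell_a$ are linearly independent.

Attach to $X_a$ a row $q_a$ and a column $r_a$ of length $N_a$, and to each ordered pair $a\ne b$ an $N_a\times N_b$ matrix $\Om_{ab}$. Put
\[
S_a=q_a\pin r_a,\qquad B=\sum_nB_n\,dt_n,\qquad \tilde B=B+\sum_aS_a\,dX_a,
\]
and
\begin{align*}
E_a&=dX_a\wedge\Big(dq_a-B(q_a)-\sum_{b\ne a}q_b\Om_{ba}\,dX_b\Big),\\
E_a^*&=dX_a\wedge\Big(dr_a+B^*(r_a)-\sum_{b\ne a}\Om_{ab}r_b\,dX_b\Big),\\
G_{ab}&=d\Om_{ab}-\langle r_a,B,q_b\rangle-\sum_{c\ne a,b}\Om_{ac}\Om_{cb}\,dX_c .
\end{align*}
The \emph{$X$-KP hierarchy} ($X$-KPH) is
\begin{subequations}\label{H}
\begin{align}
&dL=[\tilde B,L],\label{Ha}\\
&E_a=0,\qquad E_a^*=0,\qquad \Om_{ab,x}=r_aq_b,\label{Hb}\\
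&dX_a\wedge dX_b\wedge G_{ab}=0.\label{Hc}
\end{align}
\end{subequations}
With linear phases, \eqref{Ha} covers the flows
\[
L_{t_n}=\Big[B_n+\sum_{i=1}^N\alpha_{in}\,q_i\pin r_i,\,L\Big]
\]
for an arbitrary constant matrix $(\alpha_{in})$: discard the zero rows, group the proportional rows and rescale the $q_i$.

The Lax representation $d\psi=\tilde B(\psi)$ has curvature $F=d\tilde B-\tilde B\wedge\tilde B$. A \emph{gauge transformation} is a substitution $q_a\to q_ag_a$, $r_a\to g_a^{-1}r_a$, $\Om_{ab}\to g_a^{-1}\Om_{ab}g_b$ with invertible matrices $g_a(\bt)$. It does not change $\tilde B$. We call the sources \emph{independent} if at $\bt=0$ the entries of $q_1,\dots,q_m$ are linearly independent over $\C$, and so are those of $r_1,\dots,r_m$.

\begin{thm}\label{t1}
Let $L,q_a,r_a$ satisfy \eqref{Ha}.

(i) If \eqref{Hb} holds, then $F=0$.

(ii) If $F=0$ and the sources are independent, then after a gauge transformation there are matrices $\Om_{ab}$ for which \eqref{Hb} and \eqref{Hc} hold.
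\end{thm}

\begin{proof}
(i) Take any $\Om_{ab}$ with $\Om_{ab,x}=r_aq_b$. By \eqref{i2},
\[
S_aS_b=q_a\Om_{ab}\pin r_b-q_a\pin\Om_{ab}r_b .
\]
Insert this and \eqref{i1} into
\[
F=dB-B\wedge B-\sum_adX_a\wedge(dS_a-[B,S_a])-\sum_{a\ne b}S_aS_b\,dX_a\wedge dX_b .
\]
Without any use of \eqref{Ha} we obtain
\begin{align}
F_+&=dB-B\wedge B+\sum_adX_a\wedge[B,S_a]_+,\label{Fp}\\
F_-&=-\sum_a\big(E_a\pin r_a+q_a\pin E_a^*\big).\label{Fm}
\end{align}
Now let $\Lambda=\sum L^ndt_n$. Then $\Lambda\wedge\Lambda=0$, and \eqref{Ha} gives $d\Lambda=\tilde B\wedge\Lambda+\Lambda\wedge\tilde B$. Hence $F=dV-V\wedge V$ with $V=\tilde B-\Lambda$. Since $V$ has negative order, $F_+=0$. With \eqref{Fm} this proves (i).

(ii) Collect the blocks into rows $q,E$ and columns $r,E^*$. A relation $\sum f_i\pin h_i=0$ means that $\sum f_i\,\p^j(h_i)=0$ for all $j\ge0$, that is, $\sum f_i(x)h_i(x')=0$. So \eqref{Fm} gives
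\[
E(x)r(x')+q(x)E^*(x')=0 .
\]
By independence, some square matrix of Taylor coefficients of $r$ in $x$ is invertible over $\C[[\bt]]$, and the same holds for $q$. Comparing these coefficients, first in $x'$ and then in $x$, we get
\begin{equation}\label{M}
E_a=\sum_bq_bM_{ba},\qquad E_a^*=-\sum_bM_{ab}r_b,
\end{equation}
where the $M_{ab}$ are matrix two-forms independent of $x$.

Since $dX_a\wedge E_a=0$ and $dX_a\wedge E_a^*=0$, independence gives $dX_a\wedge M_{ab}=dX_b\wedge M_{ab}=0$. Therefore $M_{ab}=c_{ab}(\bt)\,dX_a\wedge dX_b$ for $a\neq b$, and $M_{aa}=dX_a\wedge\nu_a$ with a matrix one-form $\nu_a$ independent of $x$. Replacing $\Om_{ab}$ by $\Om_{ab}-c_{ab}$ removes $M_{ab}$ from both formulas \eqref{M}. We are left with
\begin{equation}\label{nu}
E_a=q_a\,dX_a\wedge\nu_a,\qquad E_a^*=-dX_a\wedge\nu_a\,r_a .
\end{equation}

Fix $a$ and write $\equiv$ for equality after multiplication by $dX_a\wedge$. This relation is preserved by $d$. We apply $d$ to
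\[
dq_a\equiv B(q_a)+\sum_{b\ne a}q_b\Om_{ba}\,dX_b+q_a\nu_a .
\]
We eliminate $dB$ by $F_+=0$, and use the following consequence of \eqref{i3}:
\[
B(q_b\Om_{ba})-[B,S_b]_+(q_a)=B(q_b)\Om_{ba}+q_b\langle r_b,B,q_a\rangle .
\]
The result is
\begin{align*}
0\equiv{}&\sum_{b\ne a}dX_b\wedge\Big(q_b\big(\langle r_b,B,q_a\rangle-d\Om_{ba}\big)-\big(dq_b-B(q_b)\big)\Om_{ba}\Big)\\
&+\big(dq_a-B(q_a)\big)\wedge\nu_a+q_a\,d\nu_a .
\end{align*}
Put $\hat G_{ba}=G_{ba}+\nu_b\Om_{ba}-\Om_{ba}\nu_a$. By \eqref{nu} the last relation becomes
\[
\sum_{b\ne a}q_b\,dX_b\wedge\hat G_{ba}\equiv q_a(d\nu_a+\nu_a\wedge\nu_a).
\]
By \eqref{i4} and \eqref{nu}, $dX_b\wedge\p_x\hat G_{ba}\equiv0$. So after multiplication by $dX_a\wedge$ all coefficients in this relation are independent of $x$. Independence of the sources yields
\[
dX_b\wedge\hat G_{ba}\equiv0,\qquad d\nu_a+\nu_a\wedge\nu_a\equiv0 .
\]
The second equation is the integrability condition of $dg_a\equiv-\nu_ag_a$, a linear system in which the coordinate $X_a$ is a parameter. Take solutions with $g_a(0)=1$. The corresponding gauge transformation removes the right sides of \eqref{nu} and turns the first equation into \eqref{Hc}.
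\end{proof}

We call the system consisting of $F_+=0$, \eqref{Hb} and \eqref{Hc} the \emph{zero-curvature form} of the $X$-KPH. In it the $B_n$ are built by \eqref{L} from an operator which is not required to satisfy \eqref{Ha}.

\begin{eg}\label{e1}
Let $I=\{2,3\}$, $t_2=y$, $t_3=t$ and $X_a=\alpha_ay+\beta_at$. Write $B_2=\p^2+2u$ and $B_3=\p^3+3u\p+v$. Then
\begin{equation}\label{comm}
[B_2,S_a]_+=2(q_ar_a)_x,\qquad [B_3,S_a]_+=3(q_ar_a)_x\p+3(q_{a,x}r_a)_x .
\end{equation}
Equation \eqref{Hc} is empty. With $\Delta_{ab}=\alpha_a\beta_b-\beta_a\alpha_b$ and $\Om_{ab,x}=r_aq_b$, the zero-curvature form is
\begin{equation}\label{kp}
\begin{aligned}
&2v_x=3u_y+3u_{xx}+3\sum_a\alpha_a(q_ar_a)_x,\\
&2u_t-v_y+v_{xx}-2u_{xxx}-6uu_x=\sum_a(3\alpha_aq_{a,x}r_a-2\beta_aq_ar_a)_x,\\
&\alpha_a(q_{a,t}-B_3(q_a))-\beta_a(q_{a,y}-B_2(q_a))=\sum_{b\ne a}\Delta_{ab}\,q_b\Om_{ba},\\
&\alpha_a(r_{a,t}+B_3^*(r_a))-\beta_a(r_{a,y}+B_2^*(r_a))=\sum_{b\ne a}\Delta_{ab}\,\Om_{ab}r_b .
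\end{aligned}
\end{equation}
Without sources, eliminating $v$ gives $(4u_t-12uu_x-u_{xxx})_x=3u_{yy}$. For $m=1$ the phases $t$, $y$ and $y+t$ give the first, second and mixed types of KPESCS. For $m\ge2$ sources of different types act together and interact through the $\Om_{ab}$.
\end{eg}

\section{Reductions}

For $m=1$ there are no $\Om_{ab}$, and we drop the index $a$. The phase $X=t_k$ gives the extended KPH of \cite{lzl}. The choice $I=\{n,k\}$, $t_n=\gamma_n$, $t_k=\sigma_k$, $X=\alpha_n\gamma_n+\beta_k\sigma_k\neq0$ gives \eqref{yhz}.

The constrained flows of \cite{yhz}, which are Gelfand--Dickey hierarchies with sources, have $L^k=B_k+\beta_kq\pin r$. In them nothing depends on $\sigma_k$, and $q_{i,\sigma_k}$, $r_{i,\sigma_k}$ are replaced by $\ld_iq_i$, $-\ld_ir_i$. The substitution $q_i\to e^{\ld_i\sigma_k}q_i$, $r_i\to e^{-\ld_i\sigma_k}r_i$ turns each of their solutions into a solution of the zero-curvature form of \eqref{yhz}.

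The $(\tau_n,\tau_k)$-KPH of \cite{ma}, in the form quoted in \cite{yhz}, is also a reduction. It is the zero-curvature form of \eqref{yhz} with $\alpha_n=\beta_k=1$ in which both sides of each coupling equation vanish. It was noted in \cite{yhz} that the Wronskian dressing does not apply to it. In the basic case there is an obstruction.

\begin{eg}\label{e2}
Take $(n,k)=(2,3)$ and one pair $q,r$, and put $\rho=qr$. Let
\[
P=B_{2,t}-B_{3,y}+[B_2,B_3].
\]
Cross-differentiating the two equations for $q$, and the two for $r$, gives $P(q)=P^*(r)=0$. By $F_+=0$ and \eqref{comm}, $P=3\rho_x\p+3(q_xr)_x-2\rho_x$. Hence \eqref{i4} gives $(3\rho\rho_x)_x=0$, that is, $(\rho^2)_{xx}=0$. So a smooth solution on the line with $qr\to0$ as $x\to\infty$ has $qr=0$ identically.
\end{eg}

Corollary \ref{goursat} below shows that the $X$-KPH has no hidden constraints of this kind.

\section{Dressing approach for the $X$-KPH}

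\subsection{Construction of solutions}

\emph{Dressing data} consist of a solution $L^0$ of the KPH in the times $\bt$, with $B^0=\sum B_n^0\,dt_n$, and of rows $\theta_a(s)$, columns $\eta_a(s)$ of length $N_a$ and $N_a\times N_b$ matrices $K_{ab}(s,s')$, $1\le a,b\le m$. These depend on $x,\bt$ and on parameters $s,s'$, and satisfy
\begin{equation}\label{data}
\begin{gathered}
d\theta_a=B^0(\theta_a),\qquad d\eta_a=-B^{0*}(\eta_a),\\
K_{ab,x}=\eta_a(s)\theta_b(s'),\qquad dK_{ab}=\langle\eta_a(s),B^0,\theta_b(s')\rangle .
\end{gathered}
\end{equation}
Neither sources nor phases occur in \eqref{data}.

Introduce independent variables $z_1,\dots,z_m$. Let $\star$ denote contraction over the adjacent index and parameter:
\[
f\star g=\sum_{c=1}^m\int_0^{z_c}f_c(s)g_c(s)\,ds .
\]
The Fredholm determinant of $K$ is
\begin{equation}\label{D}
D=\det(1-K\star),
\end{equation}
and the resolvent $\Gamma_{ab}(s,s')$ is defined by $\Gamma=K+K\star\Gamma=K+\Gamma\star K$. We allow two settings.
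\begin{itemize}
\item In the \emph{formal} setting the data are power series in all variables. Each $\star$ raises the degree in $z$. So $\Gamma=K+K\star K+\cdots$ and $\log D=-\sum_{j\ge1}j^{-1}\operatorname{Tr}K^{\star j}$ are well defined.
\item In the \emph{smooth} setting $I$ is finite, the phases are smooth and real, and the data are smooth for $s,s'\in\mathbb R$ and $(x,\bt)$ in an open set. Fredholm's formulas give a smooth $\Gamma$ wherever $D\ne0$, and we work there.
\end{itemize}
In both settings the resolvent equations imply
\begin{equation}\label{U}
Y-Y\star K=f\quad\Longleftrightarrow\quad Y=f+f\star\Gamma,
\end{equation}
and likewise for multiplication from the left. Define $Q_a(s)$, $R_a(s)$ by the linear integral equations
\begin{equation}\label{QR}
Q=\theta+Q\star K,\qquad R=\eta+K\star R,
\end{equation}
so that $Q=\theta+\theta\star\Gamma$ and $R=\eta+\Gamma\star\eta$. The dressing operator and the dressed Lax operator are
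\begin{equation}\label{W}
W=1+Q\star\pin\eta,\qquad L=WL^0W^{-1}.
\end{equation}

\begin{thm}\label{t2}
Put $z_a=X_a(\bt)$. Then $L$ and
\begin{equation}\label{sol}
q_a=Q_a(X_a),\qquad r_a=R_a(X_a),\qquad \Om_{ab}=\Gamma_{ab}(X_a,X_b)
\end{equation}
satisfy the $X$-KPH \eqref{H}, and
\begin{equation}\label{u}
u_1=u_1^0+\p_x^2\log D .
\end{equation}
\end{thm}

The proof rests on two lemmas, in which $z$ is still independent of $\bt$.

\begin{lemm}\label{l1}
We have $\Gamma_{ab,x}(s,s')=R_a(s)Q_b(s')$ and
\begin{equation}\label{dz}
\begin{gathered}
\p_{z_c}Q_b(s')=Q_c(z_c)\Gamma_{cb}(z_c,s'),\qquad \p_{z_c}R_a(s)=\Gamma_{ac}(s,z_c)R_c(z_c),\\
\p_{z_c}\Gamma_{ab}(s,s')=\Gamma_{ac}(s,z_c)\Gamma_{cb}(z_c,s').
\end{gathered}
\end{equation}
Moreover, for every differential operator $P$,
\begin{align}
\pin RW&=\pin\eta+\Gamma\star\pin\eta,\label{RW}\\
\p_{z_c}W&=Q_c(z_c)\pin R_c(z_c)W,\label{Wz}\\
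(PW)_+(\theta)&=P(Q)-P(Q)\star K.\label{PW}
\end{align}
\end{lemm}

\begin{proof}
Differentiating $\Gamma=K+\Gamma\star K$ gives
\[
\Gamma_x-\Gamma_x\star K=R\theta,\qquad
(\Gamma_{z_c}-\Gamma_{z_c}\star K)_{ab}=\Gamma_{ac}(s,z_c)K_{cb}(z_c,s').
\]
Now \eqref{U} gives the two formulas for $\Gamma$. Those for $Q$ and $R$ follow in the same way from \eqref{QR}. By \eqref{i2},
\[
\pin RW=\pin R+\pin\Gamma_x\star\pin\eta=\pin(R-\Gamma\star\eta)+\Gamma\star\pin\eta,
\]
which is \eqref{RW}. By \eqref{dz}, $\p_{z_c}W$ is $Q_c(z_c)$ times the $c$-th block of the right side of \eqref{RW} at $s=z_c$. This proves \eqref{Wz}. Finally, \eqref{i3} gives $(PW)_+(\theta)=P(\theta)+P(Q\star K)-P(Q)\star K$, which is \eqref{PW}.
\end{proof}

\begin{lemm}\label{l2}
At fixed $z$, with $B_n=L^n_+$,
\begin{gather*}
W_{t_n}=B_nW-WB_n^0,\qquad Q_{t_n}=B_n(Q),\\
R_{t_n}=-B_n^*(R),\qquad \Gamma_{t_n}=\langle R,B_n,Q\rangle .
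\end{gather*}
\end{lemm}

\begin{proof}
The operator $B_nW-WB_n^0=W(L^0)^n_--L^n_-W$ has negative order, so $(B_nW)_+=(WB_n^0)_+$. Apply both sides to $\theta$. By \eqref{PW}, \eqref{data} and \eqref{QR},
\[
B_n(Q)-B_n(Q)\star K=\theta_{t_n}+Q\star K_{t_n}=Q_{t_n}-Q_{t_n}\star K .
\]
So $Q_{t_n}=B_n(Q)$ by \eqref{U}. Taking negative parts with \eqref{i1} we then find
\[
B_nW-WB_n^0=B_n(Q)\star\pin\eta-Q\star\pin B_n^{0*}(\eta)=W_{t_n}.
\]

Next put $A=(\pin RB_n)_+$, $A^0=(\pin\eta B_n^0)_+$ and $Y=R_{t_n}+B_n^*(R)$. Differentiate \eqref{RW} in $t_n$, insert $W_{t_n}$, and use \eqref{RW} again in the term $\pin RWB_n^0$. This gives
\begin{equation}\label{key}
\pin YW+AW=A^0+\Gamma\star A^0+\Gamma_{t_n}\star\pin\eta .
\end{equation}
Apply the differential part of \eqref{key} to $\theta$. By \eqref{PW},
\[
A(Q)-A(Q)\star K=K_{t_n}+\Gamma\star K_{t_n}=\Gamma_{t_n}-\Gamma_{t_n}\star K .
\]
Hence $\Gamma_{t_n}=A(Q)=\langle R,B_n,Q\rangle$. Since $(AW)_-=A(Q)\star\pin\eta$, the negative part of \eqref{key} now reads $\pin YW=0$. So $Y=0$.
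\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $z=X(\bt)$. The chain rule, \eqref{Wz} and Lemma \ref{l2} give $dW=\tilde BW-WB^0$. With $dL^0=[B^0,L^0]$ this is \eqref{Ha}. In the same way \eqref{dz} gives
\[
dq_a=B(q_a)+\sum_cq_c\Gamma_{ca}(X_c,X_a)\,dX_c+(\p_sQ_a)(X_a)\,dX_a .
\]
Multiplication by $dX_a\wedge$ removes the last term and the term $c=a$, so $E_a=0$. The same computation for $R$ gives $E_a^*=0$. For $\Gamma$ it shows that $G_{ab}$ is a combination of $dX_a$ and $dX_b$, which gives \eqref{Hc}. Also $\Om_{ab,x}=r_aq_b$ by Lemma \ref{l1}.

The coefficient of $\pin$ in $LW=WL^0$ gives $u_1=u_1^0-(Q\star\eta)_x$. Finally
\begin{equation}\label{Dx}
\p_x\log D=-\operatorname{Tr}(K_x+K_x\star\Gamma)=-Q\star\eta ,
\end{equation}
which proves \eqref{u}.
\end{proof}

\subsection{Completeness}

We call formal data \emph{normalized} if $K_{aa}(s,s')=0$ at $x=0$, $\bt=0$ for every $a$.

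\begin{thm}\label{t3}
Formulas \eqref{QR}--\eqref{sol} define a bijection from the normalized formal dressing data onto the set of all formal solutions $(L,q_a,r_a,\Om_{ab})$ of the $X$-KPH.
\end{thm}

We use three standard facts about the source-free hierarchy. First, the KPH has exactly one formal solution with a given value of the form \eqref{L} at $\bt=0$ \cite{sato,mulase}. Second, this solution satisfies $dB^0=B^0\wedge B^0$ \cite{dickey}, so the equations for $\theta_a$ and $\eta_a$ in \eqref{data} are compatible. Third, for any eigenfunction and adjoint eigenfunction the equations for their potential $K_{ab}$ in \eqref{data} are compatible \cite{oevel,anp}. Hence normalized data correspond bijectively to arbitrary formal \emph{initial values}
\begin{equation}\label{init}
L^0|_{\bt=0},\qquad \theta_a(s)|_{\bt=0},\qquad \eta_a(s)|_{\bt=0},\qquad K_{ab}(s,s')|_{x=0,\bt=0}\quad(a\ne b).
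\end{equation}
At $\bt=0$ we have $z=0$ and $W=1$. So the dressed operator satisfies $L|_{\bt=0}=L^0|_{\bt=0}$.

Give degree $1$ to $t_n,s,s',z_a$ and degree $0$ to $x$. Write $O(j)$ for a series with no terms of degree less than $j$, and $\delta$ for the difference between two solutions or two sets of data. The next two lemmas show that, in each degree, the hierarchy and the data have exactly the same freedom.

\begin{lemm}\label{l3}
Let two solutions of \eqref{H} have the same $L|_{\bt=0}$, and let $\delta q_a$, $\delta r_a$, $\delta\Om_{ab}|_{x=0}$ all be $O(j)$, where $j\ge0$. Then $\delta L=O(j+1)$, and up to $O(j+1)$
\begin{equation}\label{lead}
\delta q_a=\phi_a(x)\ell_a^j,\qquad \delta r_a=\chi_a(x)\ell_a^j,\qquad \delta\Om_{ab}|_{x=0}=c_{ab}(\ell_a,\ell_b).
\end{equation}
Here $\phi_a,\chi_a$ have entries in $\C[[x]]$, and $c_{ab}$ is a matrix of homogeneous polynomials of degree $j$.
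\end{lemm}

\begin{proof}
From $\Om_{ab,x}=r_aq_b$ we get $\delta\Om_{ab}=O(j)$. By hypothesis $\delta L=O(1)$. If $\delta L=O(i)$ with $1\le i\le j$, then \eqref{Ha} gives $\p_{t_n}\delta L=O(i)$ for all $n$, so $\delta L=O(i+1)$. Hence $\delta L=O(j+1)$.

For $j=0$, \eqref{lead} is trivial. Let $j\ge1$. Subtracting the equations \eqref{Hb}, \eqref{Hc} for the two solutions shows that
\[
dX_a\wedge d\,\delta q_a,\qquad dX_a\wedge d\,\delta r_a,\qquad dX_a\wedge dX_b\wedge d\,\delta\Om_{ab}
\]
have coefficients $O(j)$. Denote the part of degree $j$ by $[\,\cdot\,]_j$. The terms of degree $j-1$ give
\[
d\ell_a\wedge d[\delta q_a]_j=0,\qquad d\ell_a\wedge d[\delta r_a]_j=0,\qquad d\ell_a\wedge d\ell_b\wedge d[\delta\Om_{ab}]_j=0 .
\]
Use linear coordinates that include $\ell_a$, or $\ell_a$ and $\ell_b$ in the last equation. The equations say that the parts of degree $j$ do not depend on the remaining times. This is \eqref{lead}.
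\end{proof}

\begin{lemm}\label{l4}
Let two sets of normalized data have the same $L^0$. Suppose that, up to $O(j+1)$, their other initial values \eqref{init} differ by $\phi_a(x)s^j$, $\chi_a(x)s^j$ and $c_{ab}(s,s')$, with $c_{ab}$ homogeneous of degree $j$. Then the dressed solutions satisfy \eqref{lead} up to $O(j+1)$.
\end{lemm}

\begin{proof}
The equations for $\theta_a,\eta_a$ are linear and their coefficients do not depend on $s$. Hence $\delta\theta_a=\phi_as^j+O(j+1)$ and $\delta\eta_a=\chi_as^j+O(j+1)$. By \eqref{data}, the derivatives of $\delta K$ in $x$ and in each $t_n$ are $O(j)$. Therefore $\delta K=O(j)$, and $\delta K_{ab}|_{x=0}=c_{ab}+O(j+1)$ for $a\ne b$.

Each $\star$ raises the degree by one. So up to $O(j+1)$ we have $\delta Q=\delta\theta$, $\delta R=\delta\eta$ and $\delta\Gamma=\delta K$. It remains to substitute $X_a=\ell_a+O(2)$ in \eqref{sol}.
\end{proof}

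\begin{proof}[Proof of Theorem \ref{t3}]
Suppose two sets of normalized data give the same solution. They have the same $L^0|_{\bt=0}$, hence the same $L^0$. If their other initial values differ, apply Lemma \ref{l4} at the lowest degree $j$ where they do. Since $\ell_a\ne0$ and $\ell_a,\ell_b$ are linearly independent, one of the terms \eqref{lead} is nonzero. This contradiction proves injectivity.

Now let a solution be given, and let $L^0$ solve the KPH with $L^0|_{\bt=0}=L|_{\bt=0}$. We choose the other initial values degree by degree. Suppose their terms of degree less than $j$ have been chosen so that the dressed $q_a$, $r_a$, $\Om_{ab}|_{x=0}$ agree with the given ones up to $O(j)$. For $j=0$ this is no condition.

By Theorem \ref{t2} the dressed quantities solve \eqref{H}. So by Lemma \ref{l3} the given solution minus the dressed one has the form \eqref{lead}. Add $\phi_as^j$, $\chi_as^j$ and $c_{ab}(s,s')$ to the initial values. By Lemma \ref{l4} the agreement now holds up to $O(j+1)$.

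This process defines formal initial values. By Lemma \ref{l4} their dressing agrees with that of the $j$-th stage up to $O(j)$ in $q_a$, $r_a$, $\Om_{ab}|_{x=0}$, for every $j$. It therefore reproduces these quantities exactly. It reproduces $\Om_{ab}$ because $\Om_{ab,x}=r_aq_b$, and it reproduces $L$ by Lemma \ref{l3}.
\end{proof}

The same lemmas identify the free data of the hierarchy. For each $a$ choose a coordinate axis $T_a$ in $\bt$-space on which $\ell_a\ne0$. For $a\ne b$ choose a coordinate plane $\Pi_{ab}$ on which $\ell_a,\ell_b$ are linearly independent.

\begin{cor}\label{goursat}
The $X$-KPH has exactly one formal solution with arbitrarily prescribed
\[
L|_{\bt=0},\qquad q_a|_{\bt\in T_a},\qquad r_a|_{\bt\in T_a},\qquad \Om_{ab}|_{x=0,\ \bt\in\Pi_{ab}} .
\]
\end{cor}

\begin{proof}
Restriction to $T_a$ and $\Pi_{ab}$ maps the terms \eqref{lead} bijectively onto the homogeneous terms of degree $j$ on these sets. Uniqueness follows from Lemma \ref{l3} by induction on $j$. For existence, use Lemma \ref{l4} as above to correct the restrictions of a dressed solution degree by degree.
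\end{proof}

Systems such as \eqref{kp} involve only finitely many coefficients of $L$. They are completely solved as well.

\begin{cor}\label{zc}
Let $I=\{n,k\}$. Every formal solution of the zero-curvature form of the $X$-KPH is given by Theorem \ref{t2}. In particular this holds for \eqref{kp} and for the two-time reductions of Section 3.
\end{cor}

\begin{proof}
Let $n<k$, and let $B_n,B_k$ be built from an operator $\hat L$ of the form \eqref{L}. By \eqref{Fm}, $F=0$. By Theorem \ref{t3} it suffices to find a solution $L$ of \eqref{Ha} with the same $B_n,B_k$.

For $U=1+w_1\pin+\cdots$ put $A_i=U^{-1}(\tilde B_iU-U_{t_i})$, where $\tilde B_i$ is the coefficient of $dt_i$ in $\tilde B$. Then
\begin{equation}\label{flat}
A_{k,t_n}-A_{n,t_k}=[A_n,A_k].
\end{equation}
Start with $U$ such that $\hat L=U\p U^{-1}$. Then $A_i-\p^i$ has negative order. So for $j=1$ we have
\[
A_n=\p^n+f\p^{-j}+\cdots,\qquad A_k=\p^k+g\p^{k-n-j}+\cdots,
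\]
where dots denote lower orders and $f,g$ may vanish.

Assume this form for some $j\ge1$. Since $n\ge2$, the coefficient of $\p^{k-1-j}$ in \eqref{flat} gives $ng_x=kf_x$. Multiply $U$ on the right by $1+c\p^{-j}+w\p^{1-n-j}$ with $c_x=0$. This changes $f$ to $f+nw_x-c_{t_n}$ and $g$ to $g+kw_x$. Choose $w_x=-g/k$ and $c_{t_n}=f-ng/k$, which is possible because the last expression is independent of $x$. The form then holds for $j+1$.

Each coefficient of $U$ changes only finitely often. In the limit $U_{t_i}=\tilde B_iU-U\p^i$. So $L=U\p U^{-1}$ satisfies $L_{t_i}=[\tilde B_i,L]$, and $L^i=\tilde B_i-U_{t_i}U^{-1}$ has differential part $B_i$.
\end{proof}

\begin{rem}\label{div}
The normalized data of an analytic solution need not converge. Take $I=\{2,3\}$, $m=1$, $X=t_3$ and
\[
L=\p,\qquad r=0,\qquad q=(1+4t_2)^{-1/2}e^{-x^2/(1+4t_2)} .
\]
The normalized data are $L^0=\p$, $\eta=0$, $K=0$ and $\theta(s)=e^{(t_3-s)\p^3}(q)$. At $x=0$, $\bt=0$ the coefficient of $s^{2j}$ in $\theta$ has modulus $(6j)!/((3j)!\,(2j)!)\ge j!$.
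\end{rem}

\section{Soliton solutions and solutions of infinite rank}

We first locate the earlier solutions. Suppose that the data are degenerate:
\[
\theta_a(s)=\Theta A_a(s),\qquad \eta_a(s)=C_a(s)H,\qquad K_{ab}=C_a(s)\,\Phi\,A_b(s').
\]
Here $\Theta$ is a finite row of eigenfunctions, $H$ is a finite column of adjoint eigenfunctions, $\Phi$ is their potential, and the matrices $A_a,C_a$ depend on the parameter only. Then
\[
D=\det(1-\Phi\omega),\qquad \omega=\sum_a\int_0^{X_a}A_aC_a\,ds ,
\]
and we recover the deformed binary Darboux transformation of \cite{cdm}, up to normalization.

To show that finite determinants miss solutions, we use an invariant of the solution itself. Let $m=1$, choose $k$ with $X_{t_k}(0)\ne0$, and put
\[
\nabla f=\frac{f_{t_k}-B_k(f)}{X_{t_k}}-q\int_0^xrf\,dx .
\]
The \emph{rank} of a solution is the dimension of the span over $\C$ of the entries of $\nabla^jq|_{\bt=0}$, $j\ge0$.

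\begin{prop}\label{rank}
(i) The rank of a dressed solution is the dimension of the span of the entries of $\p_s^j\theta|_{s=0,\bt=0}$, $j\ge0$.

(ii) Suppose that $q=pA$ for a finite row $p$ and a matrix $A(\bt)$, and that $p_{t_k}=B_k(p)+X_{t_k}q\Psi$ with $\Psi_x=rp$. Then the rank is at most the length of $p$.
\end{prop}

\begin{proof}
For a matrix $c(\bt)$ we have $\nabla(fc)=(\nabla f)c+fc_{t_k}/X_{t_k}$.

(i) Let $Q^{(j)}=\p_s^jQ$ at $s=z=X$. Lemmas \ref{l1} and \ref{l2} give
\[
\nabla Q^{(j)}=Q^{(j+1)}+q\,(\p_{s'}^j\Gamma)(X,X)|_{x=0}.
\]
By induction, $\nabla^jq-Q^{(j)}$ is a combination of the $Q^{(i)}$, $i<j$, with matrix coefficients independent of $x$. At $\bt=0$ we have $Q^{(j)}=\p_s^j\theta|_{s=0}$.

(ii) We have $\nabla p=pA\,\Psi|_{x=0}$. So every $\nabla^jq$ is $p$ times a matrix independent of $x$.
\end{proof}

Part (ii) applies to the Wronskian solutions of \cite{yhz} that are regular at the origin. In the notation of that paper, take $p_i=W(g_i)$ and $\Psi_{ji}=(\pin r_jW)(g_i)$. The required equation is the evolution equation of their $W$ applied to $g_i$. Part (ii) also applies to the scalar solutions of \cite[Section 2]{cdm} with $\omega=\omega(X)$. In their notation, factor $-d\omega/dX=AC$ and take $p=\theta\Om^{-1}$, $\Psi=C\Om^{-1}$. So both families have finite rank. By (i), since the initial value of $\theta$ in \eqref{init} is arbitrary, they do not exhaust the solutions.

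\begin{eg}
Let $I$ be finite, the phases real and linear, $L^0=\p$ and $N_a=1$. Put $\xi(\ld)=\ld x+\sum_n\ld^nt_n$. Choose smooth real functions $\ld_a(s)>0$ and $f_a(s)$ with $sf_a(s)\ge0$. Let $\mu_a=h(\ld_a)$, where $h\le0$ is smooth and non-increasing. Then
\[
\theta_a=e^{\xi(\ld_a(s))},\qquad \eta_a=-f_a(s)e^{-\xi(\mu_a(s))},\qquad
K_{ab}=\frac{\eta_a(s)\theta_b(s')}{\ld_b(s')-\mu_a(s)}
\]
satisfy \eqref{data}. Fredholm's series and Cauchy's determinant give
\begin{align*}
D=1+\sum_{j\ge1}\frac1{j!}\sum_{a_1,\dots,a_j}&\int_0^{X_{a_1}}\!\!ds_1\cdots\int_0^{X_{a_j}}\!\!ds_j\,
\prod_{i}\frac{f_{(i)}\,e^{\xi(\ld_{(i)})-\xi(\mu_{(i)})}}{\ld_{(i)}-\mu_{(i)}}\\
&\times\prod_{i<l}\frac{(\ld_{(i)}-\ld_{(l)})(\mu_{(l)}-\mu_{(i)})}{(\ld_{(i)}-\mu_{(l)})(\ld_{(l)}-\mu_{(i)})},
\end{align*}
where $\ld_{(i)}=\ld_{a_i}(s_i)$, and similarly for $\mu_{(i)}$ and $f_{(i)}$. Every term is nonnegative, whatever the signs of the $X_a$. Hence $D\ge1$, and the solution is real and smooth for all real $x,\bt$.

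If the $\ld_a$ are constant, the series stops at $j=m$. We then get an $m$-soliton formula in which each soliton is modulated along its own phase. If $m=1$ and $\ld'(0)\ne0$, then $\p_s^j\theta|_{s=0,\bt=0}$ is $e^{\ld(0)x}$ times a polynomial of degree $j$. By Proposition \ref{rank} the rank is then infinite.
\end{eg}

\begin{eg}
In the previous example take $m=1$, $h=0$, $I=\{2,3\}$ and $X=\alpha y+\beta t$. Then \eqref{QR} and \eqref{Dx} give the closed formulas
\begin{gather*}
D=1+\int_0^X\frac{f(s)}{\ld(s)}\,e^{\ld(s)x+\ld(s)^2y+\ld(s)^3t}\,ds,\qquad u=\p_x^2\log D,\\
q=e^{\xi(\ld(X))}\Big(1-\frac{D_x}{\ld(X)D}\Big),\qquad r=-\frac{f(X)}{D}.
\end{gather*}
Choose $f(s)=s$ and $\ld(s)=2+\tanh s$. At each point $u$ is the variance of a probability measure on $[0,3]$, so $0\le u\le9/4$. This is an everywhere regular solution of the mixed KPESCS with bounded $u$. Its rank is infinite, so it belongs to neither of the two families above.
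\end{eg}

\section{Conclusion}

The $X$-KPH allows sources with independent couplings in all flows, and for independent sources its coupling equations are forced by zero curvature up to gauge. Its formal solutions correspond one to one to normalized source-free data, through the linear equations \eqref{QR}. The case of one phase and two times gives the general formal solution of the $(\gamma_n,\sigma_k)$-KPH, whose Wronskian solutions all have finite rank. The construction also works for smooth data, but completeness is proved only for formal series. Finding classes of decaying or periodic solutions for which it holds analytically remains open.

\end{document}
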